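\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\title{Optimal Online Aggregation with Batch Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jobs arrive over time and start in batches on one processor, which stays
occupied until the longest job of the batch ends. Each batch pays for a
network action and for its largest flow time. For a fixed fee per batch,
Lu, Ren, and Liu placed the optimal deterministic competitive ratio
between \(2+2\sqrt2\) and five. For general monotone subadditive
purchases their upper bound is \(3+2\sqrt2\). We close both gaps: the
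optimal ratio is exactly \(2+2\sqrt2\) for every monotone subadditive
cost. Purchases within a factor two of the cheapest suffice, so the
optimal ratio is attained in polynomial time on Steiner networks.

For a mobile server the same timer has ratio \(5.14\) on every finite
metric. The previous bounds were \(36\) on lines, \(42\) on trees, and
\(66\) in general. We also solve the offline fixed-fee problem exactly
in cubic time, where a \(2\)-approximation was known for arbitrary
lengths.
\end{abstract}

\section{Introduction}
A laboratory has one analyzer. Any number of samples can be loaded for
a run, and each result is reported when its own test ends. The lid stays
shut until the slowest test is done. Every run has a price, which may
include collecting the samples. Waiting lets more samples share that
price. It also moves the run later, where it can hold up samples that
have not yet arrived.

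Lu, Ren, and Liu~\cite{lrl} model this choice by adding processing times
to TCP acknowledgment, rooted aggregation, and online service with delay
(OSD). We study their \emph{batch-maximum} objective: network cost plus
the largest flow time of each batch. For TCP they prove a deterministic
lower bound of \(2+2\sqrt2\), give a timer of ratio exactly five, and ask
whether any algorithm does better.

\paragraph{Which waiting should count toward a launch?}
Their timer compares the age of the oldest pending job with the fee plus
the longest pending length. All waiting counts toward this threshold,
including time spent behind the previous batch. A long job can therefore
start as soon as it arrives because some other job is old. We make each
job wait a fixed fraction of its own length. A separate counter saves
for the purchase, and it runs only while neither these waits nor the
processor prevent a launch.

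\paragraph{Our contributions.}
\begin{itemize}
\item \emph{The exact ratio at one root.} For TCP with unrestricted
lengths, our \emph{guarded timer} has ratio \(2+2\sqrt2\). This matches
the lower bound of~\cite{lrl}.
\item \emph{The same ratio for all subadditive purchases.} The optimal
ratio is \(2+2\sqrt2\) for every monotone subadditive cost, including
line aggregation, joint replenishment, and multi-level aggregation.
Any \(2\)-approximation algorithm can supply the purchases.
\item \emph{Mobile service.} For OSD we obtain ratio \(5.14\) in
polynomial time on every finite metric. Without processing times the
ratio is \(7/2\), which improves the bounds \(10\), \(12\), and \(20\)
of~\cite{osdmax}.
\item \emph{Offline optimization.} For TCP with \(n\) jobs of arbitrary
lengths, \(O(n^3)\) operations find an optimal schedule. This answers the
offline question of~\cite{lrl} for batch maxima.
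\end{itemize}

\begin{table}[htbp]
\centering\small
\caption{Deterministic ratios for batch maxima at unrestricted lengths.
Numerically, \(2+2\sqrt2\approx4.83\).}
\begin{tabular}{@{}lccc@{}}
\toprule
Network cost & Lower bound~\cite{lrl} & Upper bound~\cite{lrl} & This paper\\
\midrule
Fixed fee (TCP) & \(2+2\sqrt2\) & \(5\) & \(2+2\sqrt2\)\\
Monotone subadditive & \(2+2\sqrt2\) & \(3+2\sqrt2\) & \(2+2\sqrt2\)\\
Rooted Steiner, polynomial time & \(2+2\sqrt2\) & \(3+2\sqrt2\) & \(2+2\sqrt2\)\\
OSD on lines, trees, metrics & \(2+2\sqrt2\) & \(36,\ 42,\ 66\) & \(5.14\)\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our techniques.}
\begin{itemize}
\item \emph{Separate time for lengths and purchases.} The duration of a
batch and the price of its action are charged to disjoint parts of its
wait. The longest job need not be related to the most expensive one.
\item \emph{Using the comparator's occupation.} The ratio five
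in~\cite{lrl} is proved against offline batches that may overlap. We use
the fact that a long job blocks the offline processor too. For such a
job we charge only the lag between the two launches.
\item \emph{A potential for repeated blocking.} A batch that is blocked
for long has its own mandatory wait hidden inside the blockage. This
saving pays for the delay it passes on.
\end{itemize}

\paragraph{Related works.}
Dooly, Goldman, and Scott~\cite{tcp} obtained the optimal ratio two for
instantaneous acknowledgments with per-batch maximum waiting. Bhore,
Paw{\l}owski, and Umboh~\cite{batchaware} treat more general delay
functions. The ratio two extends to multi-level aggregation and
subadditive costs~\cite{mlamax,subadditive}. From~\cite{subadditive} we
take the grouping of offline waiting intervals into components, and the
argument that an unexpired timer certifies offline purchases.

The closest work is~\cite{lrl}. The model and the lower bound are
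theirs, as are the representation of a batch maximum by a time interval
and the charging of blocked time to an earlier component. Postponing a
job in proportion to its length is a familiar device in online
scheduling. It appears in Hoogeveen and Vestjens~\cite{hv} and in
makespan algorithms for unbounded batch machines~\cite{zcw,dpz}. Lu et
al.~\cite{osdmax} use a common waiting clock for instantaneous OSD. Our
walks come from Hoogeveen's path version of Christofides'
heuristic~\cite{hoogeveen}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:tcp} treats
TCP and defines the guarded timer. Sections~\ref{sec:rooted}
and~\ref{sec:osd} apply it to purchases and walks, and
Section~\ref{sec:end} lists what remains open. Complete proofs are in
the appendices, with the central argument in Appendix~\ref{app:upper}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Jobs and launches.}
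We use the model of~\cite{lrl}. An input is a finite set of jobs. Job
\(j\) arrives at time \(r_j\ge0\) and then reveals a length \(p_j>0\) and
a type, such as a location. Put \(P(B)=\max_{j\in B}p_j\). When the
processor is free at time \(s\), a schedule may launch any nonempty set
\(B\) of pending jobs together with a network action serving \(B\). Here
\emph{pending} means released and not yet launched. The action takes no
time, job \(j\in B\) ends at \(s+p_j\), and the processor is free again
at \(s+P(B)\). Service is elective: an action may cover a job without
admitting it.

\paragraph{The objective.}
A schedule costs \(N+F\). The first term is its total network cost. The
second is the sum over its launches of
\[
 M(B,s)=\max_{j\in B}(s-r_j+p_j)=s-\ell(B),
 \qquad \ell(B)=\min_{j\in B}(r_j-p_j).
\]
Jobs arriving at time \(t\) are revealed before any launch at \(t\). An
online algorithm is told neither a bound on the lengths nor when the
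input ends, and it must launch every job. All our upper bounds are
strict, with no additive constant.

\paragraph{Quotes.}
Our algorithm consults the network through a \emph{quote rule}. After
the arrivals at each release time, the rule proposes an action serving
the whole pending set. The cost of this action is the current
\emph{quote}. For TCP every quote equals the fee \(K\).

\paragraph{The known lower bound.}
Optimality rests on the following result. Appendix~\ref{app:lower}
recalls its proof.

\begin{theorem}[Lu, Ren, and Liu~\cite{lrl}]\label{thm:lower}
For every fixed fee \(K\ge0\) per launch, no deterministic online
algorithm has competitive ratio below \(2+2\sqrt2\), even with an
additive constant.
\end{theorem}

\section{TCP acknowledgment with batch processing}\label{sec:tcp}
With a fixed fee, a schedule chooses only when to launch and whom to
admit. Both offline and online, it turns out that admitting every
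pending job is enough.

\subsection{Offline batch maxima}
\begin{theorem}[Offline TCP]\label{thm:offline}
For every \(K\ge0\) and \(n\) jobs of arbitrary lengths, an optimal
schedule can be computed with \(O(n^3)\) arithmetic operations.
\end{theorem}

\paragraph{Why no job needs to be left behind.}
Suppose a job is pending when batch \(A\) starts but joins a later batch
\(B\). If \(B\) is at least as long as \(A\), then all of \(A\) can move
into \(B\). Otherwise the already released part of \(B\) can move into
\(A\). Neither move increases the cost or extends an occupation. Once
every launch empties the queue, a sequence of back-to-back batches is
determined by its first batch. Appendix~\ref{app:offline} turns this
into a dynamic program.

\subsection{Batch maxima and the guarded timer}
\begin{theorem}[TCP, exact ratio]\label{thm:tcp}
For every \(K\ge0\), the optimal deterministic competitive ratio at
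unrestricted lengths is \(2+2\sqrt2\).
\end{theorem}

The algorithm has two positive parameters \(\theta\) and \(\beta\). The
\emph{guard} of job \(j\) is the interval \([r_j,r_j+\theta p_j)\). A
time is \emph{active} if, after its arrivals and before any launch, some
job is pending, the processor is free, and the time lies in the guard of
no pending job.

\begin{quote}
\textbf{Guarded timer.} Keep a counter \(z\), initially zero, that grows
at unit rate during active time. At the first active time at which \(z\)
is at least \(\beta\) times the current quote, launch all pending jobs
with the quoted action and reset \(z\) to zero.
\end{quote}

Between arrivals the quote is constant and the guards are known, so the
next launch time is well defined. The last pending set is launched after
a finite wait.

For Theorem~\ref{thm:tcp} take \(\theta=\beta=1/\sqrt2\). With \(K=1\),
a lone unit job released at zero starts at \(\sqrt2\). If a job of length
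two arrives at time one, the counter pauses until \(1+\sqrt2\), and both
jobs start at \(2\sqrt2\).

\paragraph{Where the constant comes from.}
Take a maximal interval throughout which the offline schedule keeps some
job waiting. Let \(h\) be the sum of the offline batch maxima of its
jobs. Both the length of the interval and the length of each of its jobs
are at most \(h\). With \(\beta=\theta\), it receives three charges.
\begin{enumerate}
\item \emph{Batches inside the interval.} Each waits at least \(\theta\)
times its fee plus duration. Their waits are disjoint, so together they
cost at most \((1+1/\theta)h\).
\item \emph{The last batch.} Its guards extend at most \(\theta h\)
beyond the interval, and it runs for at most \(h\).
\item \emph{The delay passed on.} A job of length at most \(\theta h\)
blocks for at most that long. Offline must launch a longer job at the
right endpoint of the interval. The online processor then becomes free
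only a guard's length after the offline one, for a charge of
\(\theta h\).
\end{enumerate}
The total is \((2+2\theta+1/\theta)h\), which is smallest at
\(\theta=1/\sqrt2\). This sketch omits the last fee, batches that meet
several intervals, and batches that are themselves blocked.
Theorem~\ref{thm:general} accounts for all three.

\section{Rooted aggregation}\label{sec:rooted}
Let \(c(B)\ge0\) be the least cost of an action serving \(B\). Assume it
depends only on the set of types in \(B\), is monotone, and is
subadditive: \(c(A\cup B)\le c(A)+c(B)\). A fixed fee is one example. In
multi-level aggregation, \(c(B)\) is the weight of the smallest subtree
joining \(B\) to the root. Line aggregation and joint replenishment are
special cases.

\begin{theorem}[Subadditive purchases, exact ratio]\label{thm:rooted}
For every such cost \(c\), the optimal deterministic competitive ratio
at unrestricted lengths is \(2+2\sqrt2\). The guarded timer with
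\(\theta=\beta=1/\sqrt2\) attains it whenever each pending set \(A\) is
quoted at most \(2c(A)\).
\end{theorem}

\paragraph{Why approximate purchases lose nothing.}
Suppose quotes are within a factor \(\gamma\) of \(c\). Against a
schedule with network cost \(N^*\) and batch maxima summing to \(F^*\),
we prove
\begin{equation}\label{eq:two}
 \ALG\le(1+\sqrt2)(\gamma N^*+2F^*).
\end{equation}
An offline maximum is charged twice, once as a bound on waiting and once
as a bound on length. A purchase is charged once, which leaves room for
\(\gamma=2\). The quotes themselves need not be monotone or subadditive.
Appendix~\ref{app:purchases} gives the proof.

\paragraph{Computing the purchases.}
The timer requests one quote per release time. On rational data it
computes in \(\mathbb Q(\sqrt2)\). Steiner tree and Steiner forest have
polynomial-time \(2\)-approximations on undirected graphs~\cite{gw}, so
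both admit polynomial-time algorithms of the optimal ratio.

\section{Online service with delay}\label{sec:osd}
Now a server starts at a given point of a known finite metric. An action
is a walk from its current position through the locations of the
admitted jobs, and the server remains where the walk ends. Network cost
is total distance, including any moves that serve no job. The price of a
set thus depends on earlier decisions.

\begin{theorem}[Batch maxima for OSD]\label{thm:osd}
On every finite metric there is a polynomial-time deterministic
algorithm of ratio \(5.14\). The optimal deterministic ratio therefore
lies in \([2+2\sqrt2,\,5.14]\).
\end{theorem}

\paragraph{Proof sketch.}
End every walk at a job just served. The offline server must visit that
job too, so the online server always stands on a recent or upcoming part
of the offline route. A spanning tree and a matching give a walk through
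the pending jobs that costs at most \(3/2\) times the relevant part of
that route. Catching up from the previous part costs one more copy of
it. These quotes behave like \(5/2\)-approximate purchases, and a smaller
\(\beta\) balances movement against waiting. Appendix~\ref{app:walks}
proves this and the following instantaneous version.

\begin{proposition}[No processing times]\label{prop:instant}
On every finite metric, elective OSD with cost equal to movement plus
the sum of per-batch maximum waits has a polynomial-time deterministic
algorithm of ratio \(7/2\).
\end{proposition}

\section{Concluding remarks}\label{sec:end}
At unrestricted lengths, subadditive purchases have no effect on the
optimal deterministic ratio. It is \(2+2\sqrt2\) when launches are free
and remains so on every Steiner network.

\paragraph{Does movement change the ratio?}
For OSD a gap between \(2+2\sqrt2\) and \(5.14\) remains. We do not know
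whether uncertainty about the server's position forces a larger ratio.

\paragraph{What happens in the other regimes?}
The lower bound uses lengths that grow without limit and reacts to each
launch. We do not determine the optimal ratio for bounded
\(\max_jp_j/\min_jp_j\) or for randomized algorithms. Our proof also
needs one launch to serve the whole queue, so it does not cover the
facility model of~\cite{lrl}, where each launch opens one site.

\section*{Declaration of AI Use}
The results and text of this paper were produced by an AI system. The
proofs have not been refereed or formally verified.

\appendix
\section{Offline schedules}\label{app:offline}
Fix an ordered partition of the jobs into batches. Its unique best
timing launches each batch at the later of its last release and the
previous finishing time. Hence optimal schedules exist, there are
finitely many, and all of them use this timing.

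\begin{lemma}\label{lem:normal}
Some optimal TCP schedule admits every pending job at every launch.
\end{lemma}
\begin{proof}
Among optimal schedules choose one with the fewest batches, and among
those one with the least sum of job start times. Suppose it launches
\(A\) at \(s\) and \(B\) at \(t>s\), and that
\(X=\{j\in B:r_j\le s\}\) is nonempty. The two batches cost
\(2K+s+t-\ell(A)-\ell(B)\). Both \(\ell(A)\) and \(\ell(B)\) are at most
\(s\), so this is at least \(K+t-\min\{\ell(A),\ell(B)\}\). Replacing the
two batches by \(A\cup B\), launched at \(s\) or at \(t\), therefore does
not increase the cost.

If \(P(A)\le P(B)\), launching \(A\cup B\) at \(t\) is feasible. If
\(P(A)>P(B)\) and \(X=B\), launching it at \(s\) is feasible. Both cases
contradict the minimal number of batches.

In the remaining case \(P(A)>P(B)\) and \(X\ne B\). Move \(X\) into
\(A\), which extends no occupation. We have
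\(\ell(A\cup X)\ge\min\{\ell(A),\ell(B)\}\). Each \(j\in B\setminus X\)
satisfies \(r_j-p_j>s-P(A)\ge\ell(A)\), so
\(\ell(B\setminus X)\ge\max\{\ell(A),\ell(B)\}\). The cost does not
increase and the sum of start times decreases, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Number the jobs so that \(r_1\le\dots\le r_n\). For \(0\le h<a\le n\),
the \emph{run} \((h,a)\) first launches jobs \(h+1,\dots,a\) at \(r_a\).
Whenever one of its batches ends, it launches all released jobs of
higher index, and it stops if there are none. One scan computes the
finishing time and accumulated cost of every prefix of a run in \(O(n)\)
operations.

Cut the schedule of Lemma~\ref{lem:normal} before each batch that starts
at its own last release. The first batch is of this kind. Every batch
not of this kind starts when its predecessor ends and admits all pending
jobs. So an optimal schedule is a concatenation of prefixes of runs.

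Let \(G(h,a)\) be the least cost of a feasible concatenation that
launches exactly jobs \(1,\dots,h\) and ends by \(r_a\). Initialize
\(G(0,a)=0\) and all other entries to infinity. Process the rows
\(h=0,\dots,n-1\) in order. First replace each entry \(G(h,a)\) by the
minimum of \(G(h,h+1),\dots,G(h,a)\). Then scan every run \((h,a)\).
Suppose a prefix has cost \(g\), last job \(h'\), and finishing time
\(E\). If \(h'=n\), record \(G(h,a)+g\) as a candidate answer. Otherwise
take the least \(a'>h'\) with \(r_{a'}\ge E\), if one exists, and lower
\(G(h',a')\) to \(G(h,a)+g\) when that is smaller.

All updates go to later rows, so by induction each row is correct when
used. Every candidate is the cost of a feasible schedule, and the
optimum is among them. There are \(O(n^2)\) runs, giving \(O(n^3)\)
operations. Predecessor pointers recover the schedule.
\end{proof}

\section{A deterministic upper bound for the guarded timer}\label{app:upper}
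Throughout this appendix assume
\begin{equation}\label{eq:param}
 0<\beta\le\theta\le1,\qquad \theta(1+\theta)\ge1.
\end{equation}
In particular \(\theta>1/2\).

\subsection{Online windows}
Let \(B_1,\dots,B_k\) be the timer's batches. Batch \(i\) has oldest
release \(b_i\), launch time \(s_i\), duration \(P_i=P(B_i)\), finishing
time \(E_i=s_i+P_i\), and network cost \(D_i\). Put \(E_0=0\). Its
\emph{window} is \([b_i,s_i]\), and \(z_i\) is the amount of active time
in the window. Every launch empties the queue, so \(s_i<b_{i+1}\) and
\(B_i\) consists of the jobs released in window \(i\). The batch costs at
most
\[
 A_i=(s_i-b_i)+P_i+D_i .
\]

\begin{lemma}\label{lem:timer}
Every batch \(i\) has the following properties.
\begin{enumerate}
\item[(a)] The guard of each job in \(B_i\) lies in \([b_i,s_i)\) and is
inactive. Every inactive time of the window lies in such a guard or
precedes \(E_{i-1}\).
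\item[(b)] \(D_i\le z_i/\beta\).
\item[(c)] For \(b_i<t\le s_i\), the amount of active time in
\([b_i,t)\) is at most \(\beta\) times the largest quote issued in
\([b_i,t)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition of active time, since \(s_i\) is
active. Part (b) is the launch condition. For (c), no launch occurs at an
active time in \([b_i,t)\), so the counter is then below \(\beta\) times
the current quote. Take the supremum over these times.
\end{proof}

\subsection{Components of a comparison schedule}
Fix a feasible comparison schedule with network cost \(N^*\) and batch
maxima summing to \(F^*\). Let \(t_j\) be its start time for job \(j\). A
\emph{component} is a connected component \(C=[L_C,R_C]\) of
\(\bigcup_j[r_j,t_j]\), possibly a single point. A job belongs to the
component containing its release. The jobs of one comparison batch share
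a start time and hence a component. Let \(F_C\) be the sum of the maxima
of the comparison batches in \(C\), so that \(\sum_CF_C=F^*\).

\begin{lemma}\label{lem:comp}
Let job \(j\) belong to component \(C\).
\begin{enumerate}
\item[(a)] \(R_C-r_j+p_j\le F_C\). In particular \(p_j\le F_C\) and
\(R_C-L_C\le F_C\).
\item[(b)] If \(p_j>F_C/2\), then \(R_{C'}\ge R_C+p_j\) for every later
component \(C'\).
\end{enumerate}
\end{lemma}
\begin{proof}
A comparison batch \(H\) launched at \(t\) has maximum flow equal to the
length of \([\ell(H),t]\). Over the batches in \(C\), these intervals
cover both \(C\) and \([r_j-p_j,r_j]\). They thus cover
\([r_j-p_j,R_C]\), which proves (a). For the bound on \(R_C-L_C\), take a
job released at \(L_C\).

The right endpoint of any component is a launch time of the comparison
schedule. If \(t_j<R_C\), feasibility gives
\(R_C\ge t_j+p_j\ge r_j+p_j\), and (a) yields \(2p_j\le F_C\). Under the
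hypothesis of (b) we therefore have \(t_j=R_C\). The later launch at
\(R_{C'}\) must wait for job \(j\) to end.
\end{proof}

The \emph{head} of online batch \(i\) is the component containing
\(b_i\). Batch \(i\) \emph{closes} a component if it is the last online
batch containing a job of that component. Both batches and components
split the jobs into consecutive groups by release time. This has two
consequences.
\begin{itemize}
\item If batch \(i\) closes any component, it closes its head. We call
the other components it closes \emph{inner}. All their jobs lie in
\(B_i\).
\item If \(B_i\) has a job in a component that it does not close, that
component contains \([s_i,b_{i+1}]\). It is thus unique and is the head
of batch \(i+1\). We call it the \emph{open} component of batch \(i\).
\end{itemize}

The network enters the proof through one condition. Call the quote rule
\emph{\(\gamma\)-bounded} if, for every input and comparison schedule,
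there are \(Q_1,\dots,Q_k\ge0\) with \(\sum_iQ_i\le\gamma N^*\) such that
every quote issued in window \(i\) is
\begin{enumerate}
\item[(Q1)] at most \(Q_i\), if the quoted jobs all lie in components
closed by batch \(i\);
\item[(Q2)] at most \(Q_i+Q_{i+1}\), if \(i<k\) and they all lie in
components closed by batches \(i\) or \(i+1\).
\end{enumerate}

\begin{theorem}\label{thm:general}
Under \eqref{eq:param}, the guarded timer with a \(\gamma\)-bounded quote
rule satisfies
\[
 \ALG\le(1+2\beta)\gamma N^*+\Bigl(2+2\theta+\frac1\beta\Bigr)F^*
\]
against every feasible comparison schedule.
\end{theorem}

\subsection{Paying for one batch}
Let \(Y_i\) be the intersection of window \(i\) with its open component,
or the empty set if there is none. A nonempty \(Y_i\) is a final segment
of the window. Write \(a_i\) and \(g_i\) for the amounts of active and
inactive time in \(Y_i\), so \(|Y_i|=a_i+g_i\).

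Suppose batch \(i\) closes its head \(C\). Let \(m_i\) be the sum of
\(F_{C'}\) over its inner components \(C'\), and put
\[
 R_i=R_C,\qquad h_i=F_C,\qquad u_i=R_i-b_i,\qquad
 x_i=E_{i-1}-R_i,\qquad e_i=\max\{x_i,\theta h_i\}.
\]
Thus \(x_i\) measures how far the previous occupation extends beyond the
head. Call the batch \emph{late} if \(x_i>\theta h_i\). The first batch
is not late. For \(i\ge2\), the inequalities \(R_i\ge b_i>s_{i-1}\) give
\begin{equation}\label{eq:x}
 x_i\le P_{i-1}.
\end{equation}
If batch \(i\) closes nothing, then \(Y_i\) is its whole window. In that
case set \(u_i=h_i=m_i=e_i=0\) and declare the batch not late.

\begin{lemma}\label{lem:window}
Every batch satisfies
\begin{align}
 z_i&\le a_i+\beta Q_i,\label{eq:z}\\
 s_i-b_i&\le u_i+e_i+(1+\theta)m_i+g_i+z_i.\label{eq:w}
\end{align}
\end{lemma}
\begin{proof}
If the batch closes nothing, then \(z_i=a_i\) and \(s_i-b_i=g_i+z_i\).
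Otherwise let \(t\) be the left endpoint of \(Y_i\), or \(t=s_i\) if
\(Y_i\) is empty. Then \(b_i<t\le s_i\), and every job released in
\([b_i,t)\) lies in a component closed by batch \(i\).
Lemma~\ref{lem:timer}(c) and (Q1) give \eqref{eq:z}.

An inactive time in \([b_i,t)\) precedes \(E_{i-1}=R_i+x_i\) or lies in
the guard of one of these jobs. By Lemma~\ref{lem:comp}(a), the guards of
the jobs of a component \(C\) lie in \([L_C,R_C+\theta F_C]\), an
interval of length at most \((1+\theta)F_C\). The inactive times caused
by the processor or by the head therefore lie in \([b_i,R_i+e_i]\), which
has length \(u_i+e_i\). Inner components add at most \((1+\theta)m_i\).
Adding the inactive time in \(Y_i\) and all active time proves
\eqref{eq:w}.
\end{proof}

Define the potential
\[
 \Phi_i=\begin{cases}x_i-\beta Q_i&\text{if batch \(i\) is late},\\
 0&\text{otherwise},\end{cases}
 \qquad \Phi_{k+1}=0.
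\]
It may be negative. We have \(\Phi_1=0\), and \(\Phi_{i+1}\le P_i\) by
\eqref{eq:x}.

\begin{lemma}\label{lem:step}
Every batch satisfies
\begin{equation}\label{eq:step}
 (e_i-\Phi_i)+P_i+\Phi_{i+1}
 \le(1+2\theta)h_i+2m_i+g_i/\beta+\beta Q_i .
\end{equation}
\end{lemma}
\begin{proof}
The term \(e_i-\Phi_i\) equals \(\beta Q_i\) if batch \(i\) is late and
\(\theta h_i\) otherwise. It is always at most \(\theta h_i+\beta Q_i\).
Let \(j\) be a longest job of \(B_i\). We distinguish four cases.

\emph{Case 1: \(j\) lies in the open component \(C\).}
Its guard is an inactive part of \(Y_i\), so
\(P_i\le g_i/\theta\le g_i/\beta\). Also
\(R_C>s_i\ge r_j+\theta P_i\), so Lemma~\ref{lem:comp}(a) gives
\((1+\theta)P_i\le F_C\). By \eqref{eq:param}, \(P_i\le\theta F_C\).
Since \(C\) is the head of batch \(i+1\), inequality \eqref{eq:x} shows
that batch \(i+1\) is not late. Hence \(\Phi_{i+1}=0\), and
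\eqref{eq:step} follows.

\emph{Case 2: \(j\) lies in an inner component.}
Then \(P_i\le m_i\), so \(P_i+\Phi_{i+1}\le2m_i\).

\emph{Case 3: \(j\) lies in the closed head and batch \(i\) is late.}
Then \(P_i\le h_i\), and the left side is at most \(\beta Q_i+2h_i\).
This suffices because \(\theta>1/2\).

\emph{Case 4: \(j\) lies in the closed head and batch \(i\) is not late.}
Here \(e_i=\theta h_i\) and \((e_i-\Phi_i)+P_i\le(1+\theta)h_i\). Since
\(\theta\le1\) and \(\beta\le1\), it is enough to prove
\begin{equation}\label{eq:lag}
 \Phi_{i+1}\le\theta h_i+(1+\theta)m_i+g_i+\beta Q_i .
\end{equation}
This is immediate if \(\Phi_{i+1}=0\) or \(P_i\le\theta h_i\). So assume
that batch \(i+1\) exists and is late, and that
\(P_i>\theta h_i>h_i/2\).

Batch \(i\) closes its head, so the head of batch \(i+1\) is a later
component. Lemma~\ref{lem:comp}(b) gives \(R_{i+1}\ge R_i+P_i\). Using
\eqref{eq:w},
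\[
 x_{i+1}=s_i+P_i-R_{i+1}\le s_i-R_i=(s_i-b_i)-u_i
 \le\theta h_i+(1+\theta)m_i+g_i+z_i .
\]
Being late, batch \(i+1\) closes its head, and so it closes the open
component of batch \(i\) if there is one. Every job of \(B_i\) thus lies
in a component closed by batch \(i\) or \(i+1\).
Lemma~\ref{lem:timer}(c) with \(t=s_i\) and (Q2) give
\(z_i\le\beta(Q_i+Q_{i+1})\). Substituting this bound and subtracting
\(\beta Q_{i+1}\) proves \eqref{eq:lag}.
\end{proof}

\subsection{Summing over components}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemmas~\ref{lem:timer}(b) and~\ref{lem:window} give
\[
 A_i\le u_i+e_i+P_i+(1+\theta)m_i+g_i+(1+1/\beta)a_i+(1+\beta)Q_i .
\]
Add \(\Phi_{i+1}-\Phi_i\) and apply Lemma~\ref{lem:step} to obtain
\begin{equation}\label{eq:amort}
 A_i+\Phi_{i+1}-\Phi_i\le u_i+(1+1/\beta)|Y_i|+(1+2\theta)h_i
 +(3+\theta)m_i+(1+2\beta)Q_i .
\end{equation}
Sum over \(i\). The potentials cancel, and the last terms total at most
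\((1+2\beta)\gamma N^*\). We collect the other terms by component. Let
\(C\) be closed by batch \(i\).

If \(C\) is inner, it has jobs in no other batch and is never open. It is
charged only through \(m_i\), in the amount \((3+\theta)F_C\). This is at
most \((2+2\theta+1/\beta)F_C\), since \(\beta\le1\).

Otherwise \(C\) is the head of batch \(i\). The batches \(l\) for which
\(C\) is open precede \(i\), and their sets \(Y_l\) are disjoint subsets
of \([L_C,b_i)\). By Lemma~\ref{lem:comp}(a), the charge to \(C\) is at
most
\[
 (1+1/\beta)(b_i-L_C)+(R_C-b_i)+(1+2\theta)F_C
 \le(2+2\theta+1/\beta)F_C .
\]
Summing over components completes the proof.
\end{proof}

\section{Quotes for purchases and walks}
\subsection{Subadditive purchases}\label{app:purchases}
\begin{proof}[Proof of Theorems~\ref{thm:tcp} and~\ref{thm:rooted}]
Suppose each pending set \(A\) is quoted at most \(\gamma c(A)\). Let
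\(N_i^*\) be the network cost of the comparison batches in the components
closed by batch \(i\). Each component is closed once, so
\(\sum_iN_i^*\le N^*\). If \(A\) is contained in a union of comparison
batches, monotonicity and subadditivity bound \(c(A)\) by their total
network cost. Thus \(Q_i=\gamma N_i^*\) satisfies (Q1) and (Q2).

The choice \(\theta=\beta=1/\sqrt2\) satisfies \eqref{eq:param}, and
Theorem~\ref{thm:general} becomes \eqref{eq:two}. For \(\gamma\le2\) we
get \(\ALG\le(2+2\sqrt2)\OPT\). Inputs with a single type are fixed-fee
inputs, so Theorem~\ref{thm:lower} gives the matching lower bound for
every \(c\).
\end{proof}

\subsection{Mobile service}\label{app:walks}
For a nonempty point set \(T\), let \(\lambda(T)\) be the length of a
shortest walk visiting \(T\), with both endpoints free. The next
construction is Hoogeveen's~\cite{hoogeveen}. We include its analysis
because we compare a walk with a prescribed start against \(\lambda(T)\).

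\begin{lemma}\label{lem:walk}
Given \(T\) and \(u\in T\), one can find in polynomial time a walk that
starts at \(u\), visits \(T\), and has length at most
\(\frac32\lambda(T)\).
\end{lemma}
\begin{proof}
A minimum spanning tree on \(T\) has weight at most \(\lambda(T)\). Let
\(X\) be the symmetric difference of its set of odd-degree vertices and
\(\{u\}\). Then \(|X|\) is odd. Add a minimum-weight matching that covers
all but one vertex \(w\) of \(X\), where \(w\) is chosen freely. In the
resulting connected multigraph the odd-degree vertices are \(u\) and
\(w\), or there are none if \(u=w\). So it has an Euler trail from \(u\).

List \(X\) in order of first visit along a walk of length
\(\lambda(T)\). The consecutive pairs split alternately into two
matchings, each missing one vertex, of total weight at most
\(\lambda(T)\). The added matching therefore weighs at most
\(\lambda(T)/2\).
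\end{proof}

\paragraph{The quote rule.}
Let \(v\) be the server's position and \(S\) the set of pending
locations. For each \(u\in S\cup\{v\}\), form the walk that moves from
\(v\) to \(u\) and continues with the walk of Lemma~\ref{lem:walk} for
\(T=S\cup\{u\}\). Quote the shortest of these, cut off at its last visit
to \(S\). After each launch the server is thus at the location of a job
it has just served.

\begin{lemma}\label{lem:mobile}
This quote rule is \(5/2\)-bounded.
\end{lemma}
\begin{proof}
Cut the route of the comparison server after its last launch in each
component, and assign each piece to the component at whose cut it ends.
That piece visits all jobs of the component. Let \(\Pi_i\) be the
concatenation of the pieces of the components closed by batch \(i\),
possibly empty, and let \(N_i^*\) be its length. Components are closed in
chronological order, so \(\Pi_1\Pi_2\cdots\Pi_k\) is an initial part of
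the route. With \(N_0^*=0\), put
\[
 Q_i=N_{i-1}^*+\tfrac32N_i^* .
\]
Then \(\sum_iQ_i\le\frac52N^*\).

Consider a quote in window \(i\) whose jobs lie in components closed by
batches \(i,\dots,l\), where \(l\in\{i,i+1\}\). The walk
\(\Pi=\Pi_i\cdots\Pi_l\) visits \(S\). Write \(|\Pi|\) for its length.
Both (Q1) and (Q2) follow if the quote is at most
\(N_{i-1}^*+\frac32|\Pi|\).

We first locate \(v\). If \(i=1\), it is the start of \(\Pi\). Otherwise
it is the location of a job in \(B_{i-1}\). If batch \(i-1\) closes that
job's component, then \(v\) lies on \(\Pi_{i-1}\). If not, the component
is the head of batch \(i\) and contains the oldest quoted job. It is then
closed by one of the batches \(i,\dots,l\), and \(v\) lies on \(\Pi\).

If \(v\) lies on \(\Pi\), then \(\lambda(S\cup\{v\})\le|\Pi|\), and the
candidate \(u=v\) costs at most \(\frac32|\Pi|\). If \(v\) lies on
\(\Pi_{i-1}\), let \(u\) be the first point of \(S\) on \(\Pi\), reached
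after distance \(y\). The move from \(v\) to \(u\) costs at most
\(N_{i-1}^*+y\), and \(\lambda(S)\le|\Pi|-y\). This candidate costs at
most \(N_{i-1}^*+\frac32|\Pi|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osd}]
Take \(\theta=0.62\) and \(\beta=10/19\). Then
\(\theta(1+\theta)=1.0044\), so \eqref{eq:param} holds.
Theorem~\ref{thm:general} and Lemma~\ref{lem:mobile} give
\[
 \ALG\le\tfrac{195}{38}N^*+5.14\,F^*\le5.14\,(N^*+F^*).
\]
For the lower bound, release all jobs at the server's initial point and
apply Theorem~\ref{thm:lower} with \(K=0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:instant}]
Run the same algorithm with all lengths zero and \(\beta=2/5\). Guards
are empty and the processor is always free, so \(z_i=s_i-b_i\). A batch
with \(s_i=b_i\) has quote zero and costs nothing. For the other batches
the proof of \eqref{eq:z} applies unchanged. Lemma~\ref{lem:mobile} does
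not use the lengths. The sets \(Y_i\) are disjoint and lie in the union
of the comparison schedule's waiting intervals, so
\(\sum_i|Y_i|\le F^*\). Hence
\[
 \ALG\le(1+1/\beta)\sum_iz_i
 \le(1+1/\beta)\bigl(F^*+\tfrac52\beta N^*\bigr)
 =\tfrac72(F^*+N^*).\qedhere
\]
\end{proof}

\section{The lower bound of Lu, Ren, and Liu}\label{app:lower}
The construction and its analysis are from~\cite{lrl}. We restate them so
that both sides of the exact ratio can be checked here.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give job \(i\) length \(p_i=r_i+1\). Set \(r_1=0\) and
\(r_{i+1}=T_i+1/2\), where \(T_i\) is the time at which the algorithm
launches job \(i\). Each job is launched alone, at cost \(v_i=T_i+K+1\).
Since all lengths are at least one, \(v_i\) increases to infinity.

For \(i\ge2\), end the input after job \(i\) with a unit job released at
\(\tau=\max\{T_i+1/2,\,r_i+p_i\}\). Offline can launch the first \(i\)
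jobs at \(r_i\) and the last at \(\tau\), paying \(v_{i-1}+K+3/2\).
Online, the last job waits at least
\[
 T_i+p_i-\tau=\min\{v_{i-1}-K,\ v_i-v_{i-1}-1/2\}.
\]
Write \(1+x=\limsup_iv_i/v_{i-1}\) and pass to a subsequence attaining
this limit. If \(x=\infty\), the ratio is unbounded. Otherwise
\(\liminf v_{i-1-h}/v_{i-1}\ge(1+x)^{-h}\) for each fixed \(h\ge0\). The
lower limit of the ratio along the subsequence is thus at least
\[
 (1+x)+\sum_{h\ge0}(1+x)^{-h}+\min\{1,x\}.
\]
This is infinite for \(x=0\) and equals \(2+x+1/x+\min\{1,x\}\)
otherwise. It is at least five for \(x\ge1\), and equals
\(2+2x+1/x\ge2+2\sqrt2\) for \(0<x\le1\). The offline costs used here
tend to infinity, so an additive constant does not affect the bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{batchaware} S.~Bhore, M.~Paw{\l}owski, and S.~W. Umboh. Online
TCP acknowledgment under general delays. arXiv:2604.13428, 2026.
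\bibitem{dpz} X.~Deng, C.~K. Poon, and Y.~Zhang. Approximation algorithms
in batch processing. \emph{Journal of Combinatorial Optimization},
7:247--257, 2003.
\bibitem{tcp} D.~R. Dooly, S.~A. Goldman, and S.~D. Scott. On-line
analysis of the TCP acknowledgment delay problem. \emph{Journal of the
ACM}, 48(2):243--273, 2001.
\bibitem{gw} M.~X. Goemans and D.~P. Williamson. A general approximation
technique for constrained forest problems. \emph{SIAM Journal on
Computing}, 24(2):296--317, 1995.
\bibitem{hoogeveen} J.~A. Hoogeveen. Analysis of Christofides' heuristic:
Some paths are more difficult than cycles. \emph{Operations Research
Letters}, 10(5):291--295, 1991.
\bibitem{hv} J.~A. Hoogeveen and A.~P.~A. Vestjens. Optimal on-line
algorithms for single-machine scheduling. In \emph{IPCO}, pages 404--414,
1996.
\bibitem{subadditive} T.~Lu, R.~Ren, and S.~Liu. Online covering with
maximum delay under subadditive service costs. arXiv:2609.32675, 2026.
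\bibitem{lrl} T.~Lu, R.~Ren, and S.~Liu. Online network design with batch
processing. arXiv:2611.33678, 2026.
\bibitem{mlamax} T.~Lu, R.~Ren, S.~Liu, and K.~Tang. Online multi-level
aggregation and subadditive batching with maximum delay.
arXiv:2608.06796, 2026.
\bibitem{osdmax} T.~Lu, R.~Ren, S.~Liu, and K.~Tang. Online service with
per-batch maximum delays. arXiv:2608.18577, 2026.
\bibitem{zcw} G.~Zhang, X.~Cai, and C.~K. Wong. On-line algorithms for
minimizing makespan on batch processing machines. \emph{Naval Research
Logistics}, 48:241--258, 2001.
\end{thebibliography}
\end{document}
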